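# A short case-free proof that Lusztig's nilpotent pieces partition the nilpotent cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xue proved that Lusztig's map $\Psi_{\mathfrak g^*}$ is a bijection for groups of type $B$ in every characteristic. We give a short proof that works for every connected reductive group, and for both $\mathfrak g^*$ and $\mathfrak g$. It uses only basic structure theory of reductive groups and $\mathfrak{sl}_2$-theory in characteristic zero. The main step is a dimension count for the action of one unipotent subgroup.

## 1. Statement and previous work

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p\ge0$, with Lie algebra $\mathfrak g$. Let $M$ be either $\mathfrak g^*$ or $\mathfrak g$.

A cocharacter $\lambda$ of $G$ defines a grading $M=\bigoplus_i M^\lambda_i$. It also defines a parabolic subgroup $P_\lambda$ with Lie algebra $\mathfrak g^\lambda_{\ge0}$, unipotent radical $U_\lambda$ and Levi factor $L_\lambda=Z_G(\lambda)$. For $x\in M$, **write $x_\lambda$ for the component of $x$ in $M^\lambda_2$**.

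The nilpotent cone $\mathcal N\subset M$ is the union of the subspaces $M^\lambda_{>0}$. When $M=\mathfrak g^*$, the subspace $M^\lambda_{>0}$ is the annihilator of $\mathfrak g^\lambda_{\ge0}$, so $\mathcal N$ consists of the linear forms that vanish on some Borel subalgebra.

Let $G_{\mathbb C}$ be the complex group with the same root datum as $G$. Conjugacy classes of cocharacters of $G$ and of $G_{\mathbb C}$ correspond. Call a cocharacter $\delta$ of $G$ *Dynkin* if its class corresponds to that of $t\mapsto\varphi(\operatorname{diag}(t,t^{-1}))$ for some homomorphism $\varphi:SL_2(\mathbb C)\to G_{\mathbb C}$. For such $\delta$ put
$$\sigma^\delta=\{x\in M^\delta_{\ge2}\;:\;Z_G(x_\delta)\subset P_\delta\}\subset\mathcal N .$$
Stabilizers are always understood as groups of $k$-points.

Two Dynkin cocharacters $\delta,\delta'$ are *equivalent* if $\mathfrak g^\delta_{\ge i}=\mathfrak g^{\delta'}_{\ge i}$ for all $i\ge0$. Let $D_G$ be the set of equivalence classes. It is part of Lusztig's definition [L1, L2] that $\sigma^\delta$ depends only on the class $\Delta$ of $\delta$. We denote it by $\sigma^\Delta$. For $M=\mathfrak g^*$ it is the set $\sigma^{*\Delta}$ of [X1, §2.1].

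**Theorem.** *The map $\Psi:\bigsqcup_{\Delta\in D_G}\sigma^\Delta\to\mathcal N$, $x\mapsto x$, is a bijection.*

The main theorem of Xue's paper [X1, Theorem 2.1] is the case where $M=\mathfrak g^*$ and $G$ has type $B$.

### Previous work

- For $\mathfrak g^*$, Lusztig [L2] conjectured the theorem and proved it in types $A$, $C$ and $D$. Xue [X1] proved it in type $B$. For $p=2$ she translates the stabilizer condition into linear algebra, proves injectivity by a case-by-case reconstruction of a filtration of the natural module, and proves surjectivity by counting points over finite fields.
- Clarke and Premet [CP] proved uniformly that the Hesselink strata [H] of $\mathcal N$ are indexed by the classes of Dynkin cocharacters. They use Seshadri's invariant theory over $\mathbb Z$. Their result gives the surjectivity of $\Psi$, but not its injectivity. Their identification of the strata with the pieces above, for classical groups, relies on the theorems of Lusztig and Xue.
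- For $\mathfrak g$, the theorem is due to Lusztig and Xue [L1, Appendix] in the classical types, and to Voggesberger [V], by computer, in types $G_2$, $F_4$ and $E_6$. Premet [P2] completed it, using the Liebeck–Seitz classification of nilpotent orbits and their centralizers. For $\mathfrak g^*$ in the exceptional types, see the introduction of [P2] and the orbit classification in [X2].

### What is new

The contribution is the proof. To my knowledge, all earlier proofs of injectivity in bad characteristic proceed type by type. Here injectivity comes from the dimension count in Proposition 5. No normal forms, orbit classifications, point counts or invariant rings are needed, and $p=2$ plays no special role.

We show that the Dynkin cocharacters $\delta$ with $x\in\sigma^\delta$ are exactly the shortest rational cocharacters $\lambda$ with $x\in M^\lambda_{\ge2}$. The auxiliary steps have the following origins.

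- Lemma 1 is a case of the theorem of Kempf [Ke] and Rousseau [R]. Lemma 2 is a form of the Kirwan–Ness criterion [Ki, N].
- Lemma 3 refines one direction of the result of [CP], with an elementary proof. Comparing optimal cocharacters across characteristics goes back to [P1]; see also [T].
- Lemma 4 is a standard kind of argument about good gradings [EK].
- The reduction to a statement like Proposition 5, and the device of putting $\delta$ and an optimal cocharacter in one torus, also appear in [P2].

All four lemmas are proved in full below.

## 2. Standard facts

Fix a maximal torus $T$ of $G$ and put $Y=X_*(T)\otimes\mathbb Q$. We use *rational cocharacters* $\lambda/n$, where $\lambda$ is a cocharacter and $n\ge1$. The notation of §1 extends to them, with rational degrees. Each is conjugate to an element of $Y$, and we write $g\lambda$ for the conjugate of $\lambda$ by $g$. The *weights of a vector* with respect to a torus are the characters at which it has a nonzero component.

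We use the following facts about parabolic subgroups [S].

**(F1)** $P_\lambda$ is its own normalizer, and $P_\lambda\cap U_{-\lambda}=1$. The group $P_\lambda$ preserves each $M^\lambda_{\ge i}$, and $(u-1)M^\lambda_{\ge i}\subset M^\lambda_{>i}$ for $u\in U_\lambda$.

**(F2)** Any two parabolic subgroups contain a common maximal torus. Every maximal torus of $P_\lambda$ contains a $U_\lambda$-conjugate of $\lambda$.

### The group in characteristic zero

Choose a valuation ring $R$ with residue field $k$ whose fraction field $K$ is algebraically closed of characteristic $0$. If $p=0$, take $R=K=k$. If $p>0$, take the integral closure of the ring of Witt vectors of $k$ in an algebraic closure of its fraction field.

Let $\mathbf G$ be the split reductive group over $\mathbb Z$ with $\mathbf G(k)=G$, and let $\mathbf T$ be its split maximal torus corresponding to $T$. Put $\tilde G=\mathbf G(K)$ and $\tilde{\mathfrak g}=\operatorname{Lie}\tilde G$. The module $M$ comes from $\operatorname{Lie}\mathbf G$ or its dual, so it has versions $M_R\subset M_K$. Since the root system is stable under $-1$, the spaces $M$, $\mathfrak g$ and $\tilde{\mathfrak g}$ have the same weights with the same multiplicities.

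For each Borel subgroup $\mathbf B\supset\mathbf T$ we have the Iwasawa decomposition
$$\tilde G=\mathbf B(K)\,\mathbf G(R).\tag{1}$$
Indeed, $SL_2(R)$ is transitive on $\mathbb P^1(K)$. So the right side contains each parabolic subgroup $Q\supset\mathbf B(K)$ of semisimple rank one. It is therefore stable under left multiplication by each $Q$. These subgroups and $\mathbf B(K)$ generate $\tilde G$.

On $\operatorname{Lie}\mathbf G_{\mathbb Q}$ take the orthogonal sum of the Killing form of the derived algebra and a positive definite form on the centre. Identify $Y$ with $\operatorname{Lie}\mathbf T_{\mathbb Q}\subset\tilde{\mathfrak g}$. The form is positive definite and Weyl-invariant on $Y$, so it defines a conjugation-invariant length $\|\lambda\|$ on the rational cocharacters of $G$.

On $\tilde{\mathfrak g}$ the form is nondegenerate and invariant. It therefore identifies the $\tilde G$-modules $M_K$ and $\tilde{\mathfrak g}$, and
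$$\ker(\operatorname{ad}e)\perp[e,\tilde{\mathfrak g}]\qquad\text{for all }e\in\tilde{\mathfrak g}.\tag{2}$$

A *triple* $(e,h,f)$ in $\tilde{\mathfrak g}$ satisfies $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. We allow $(0,0,0)$. For the next two facts see [B, Ch. VIII, §§1, 11].

**(F3)** (Jacobson–Morozov.) Every nilpotent $e\in\tilde{\mathfrak g}$ is the first term of a triple. If $[h,e]=2e$ and $h\in[e,\tilde{\mathfrak g}]$, then there is a triple $(e,h,f)$.

**(F4)** For a triple $(e,h,f)$, the operator $\operatorname{ad}h$ is diagonalizable with integer eigenvalues. The map $\operatorname{ad}e:\tilde{\mathfrak g}^h_i\to\tilde{\mathfrak g}^h_{i+2}$ between its eigenspaces is injective for $i\le-1$ and surjective for $i\ge-1$.

Finally, *an element $\lambda\in Y$ is a Dynkin cocharacter if and only if it is the middle term of a triple in $\tilde{\mathfrak g}$*. In particular, such a middle term is integral. Over $\mathbb C$ this holds because homomorphisms from $\mathfrak{sl}_2$ integrate to $SL_2$. The equations for $e$ and $f$ have rational coefficients, so by the Nullstellensatz they are solvable over $K$ exactly when they are solvable over $\mathbb C$.

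## 3. Shortest cocharacters

Call a rational cocharacter $\lambda$ of $G$ *admissible* for $x\in M$ if $x\in M^\lambda_{\ge2}$. Call it *optimal* for $x$ if it is admissible and has the least length among admissible ones. By (F1), both properties are preserved when $\lambda$ is replaced by a $P_\lambda$-conjugate.

**Lemma 1.** *Every $x\in\mathcal N$ has an optimal $\lambda$, and the optimal rational cocharacters for $x$ are the $P_\lambda$-conjugates of $\lambda$. If $g\in G$ and $gx\in k^*x$, then $g\in P_\lambda$.*

*Proof.* For $g\in G$, the elements of $Y$ admissible for $gx$ are the rational points of the polyhedron
$$\{\nu\in Y\otimes\mathbb R:\ \langle\alpha,\nu\rangle\ge2\text{ for all weights }\alpha\text{ of }gx\}.$$
Only finitely many polyhedra occur, and at least one is nonempty because $x\in\mathcal N$. Each nonempty one has a point nearest to $0$. This point is rational, being the orthogonal projection of $0$ onto the affine span of a face. Hence an optimal $\lambda$ exists.

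Let $\mu$ also be optimal. By (F2) there are $u\in U_\lambda$ and $v\in U_\mu$ such that $u\lambda$ and $v\mu$ lie in one maximal torus. Their midpoint is admissible, and it is strictly shorter unless $u\lambda=v\mu$. Hence $u\lambda=v\mu$. So $P_\lambda=P_\mu$, and $\mu=v^{-1}u\lambda$ is a $P_\lambda$-conjugate of $\lambda$.

If $gx\in k^*x$, then $g\lambda$ is optimal for $x$. Thus $g$ normalizes $P_\lambda$, and $g\in P_\lambda$. ∎

**Lemma 2.** *Let $\lambda$ be admissible for $x$.*

*(a) Some $\mu$ that is optimal for $x_\lambda$ lies in a common maximal torus with $\lambda$.*

*(b) $\lambda$ is optimal for $x$ if and only if it is optimal for $x_\lambda$.*

*Proof.* (a) Let $\mu$ be optimal for $x_\lambda$. The image of $\lambda$ acts on $x_\lambda$ by scalars. By Lemma 1 it lies in $P_\mu$, and so in a maximal torus of $P_\mu$. By (F2) this torus contains a $U_\mu$-conjugate of $\mu$.

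(b) Suppose $\lambda$ is optimal for $x$, and take $\mu$ and the torus from (a). Then $\|\mu\|\le\|\lambda\|$, since $\lambda$ is admissible for $x_\lambda$. Each weight $\alpha$ of $x$ satisfies either $\langle\alpha,\lambda\rangle>2$, or $\langle\alpha,\lambda\rangle=2$ and $\langle\alpha,\mu\rangle\ge2$. So $(1-\varepsilon)\lambda+\varepsilon\mu$ is admissible for $x$ for small rational $\varepsilon>0$. It is strictly shorter than $\lambda$ unless $\mu=\lambda$. Hence $\mu=\lambda$.

Conversely, suppose $\lambda$ is optimal for $x_\lambda$, and let $\mu$ be admissible for $x$. By (F2) there are $u\in U_\lambda$ and $v\in U_\mu$ such that $\lambda$ and $\mu'=uv\mu$ lie in one maximal torus. Now $\mu'$ is admissible for $ux$, and $(ux)_\lambda=x_\lambda$ by (F1). So the weights of $x_\lambda$ are among those of $ux$, and $\mu'$ is admissible for $x_\lambda$. Therefore $\|\mu\|=\|\mu'\|\ge\|\lambda\|$. ∎

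## 4. Two lemmas on triples

**Lemma 3.** *Suppose $\lambda\in Y$ is optimal for $x\in M^\lambda_2$. Then there is a triple $(e,\lambda,f)$ in $\tilde{\mathfrak g}$ such that $e$ has the same weights as $x$. In particular, $\lambda$ is Dynkin.*

*Proof.* Lift the nonzero weight components of $x$ to $M_R$. Their sum is an element $e\in M_R\subset M_K=\tilde{\mathfrak g}$ that reduces to $x$ and has the same weights. We have $[\lambda,e]=2e$, so $e$ is nilpotent.

Take a triple $(e,h',f')$, and let $h$ be the component of $h'$ in $\tilde{\mathfrak g}^\lambda_0$. Comparing $\lambda$-degrees gives $[h,e]=2e$ and $h\in[e,\tilde{\mathfrak g}]$. By (F3) there is a triple $(e,h,f)$. We show that $h=\lambda$.

The element $h$ is semisimple and lies in the Lie algebra of $Z_{\tilde G}(\lambda)$. So there is $g\in Z_{\tilde G}(\lambda)$ with $\mu:=gh\in Y\otimes K$. In fact $\mu\in Y$, since $\mu$ lies in the derived algebra and all roots take integer values on it. Now $\lambda-\mu$ commutes with $ge$, and $\mu\in[ge,\tilde{\mathfrak g}]$. By (2),
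$$\|\lambda\|^2=\|\mu\|^2+\|\lambda-\mu\|^2.\tag{3}$$

Choose $\mathbf B\supset\mathbf T$ whose roots are nonnegative on $\mu$. By (1), write $g=bg_0$ with $b\in\mathbf B(K)$ and $g_0\in\mathbf G(R)$. Then $g_0e=b^{-1}(ge)$ lies in $M_R$ and has only components of $\mu$-degree at least $2$. Reducing modulo the maximal ideal of $R$ gives $\bar g_0x\in M^\mu_{\ge2}$, where $\bar g_0\in G$.

Since $\lambda$ is optimal for $x$, it follows that $\|\mu\|\ge\|\lambda\|$. By (3), $\mu=\lambda$. Hence $h=g^{-1}\lambda=\lambda$. ∎

**Lemma 4.** *Let $\lambda,\delta\in Y$ with $\delta$ Dynkin, and let $(e,\lambda,f)$ be a triple with $e\in\tilde{\mathfrak g}^\delta_2$. If $\operatorname{ad}e$ is injective on $\tilde{\mathfrak g}^\delta_{-2}$, then $\delta=\lambda$.*

*Proof.* By duality, $\operatorname{ad}e:\tilde{\mathfrak g}^\delta_0\to\tilde{\mathfrak g}^\delta_2$ is surjective. So the $Z_{\tilde G}(\delta)$-orbit of $e$ is open in $\tilde{\mathfrak g}^\delta_2$. Choose a triple $(e',\delta,f')$. By (F4), the orbit of $e'$ is open too. Hence $e=ge'$ for some $g\in Z_{\tilde G}(\delta)$, and $\delta=[e,gf']$.

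Thus $\delta-\lambda=[e,gf'-f]$ lies in $[e,\tilde{\mathfrak g}]$. It also commutes with $e$. By (2), $\|\delta-\lambda\|^2=0$. ∎

## 5. The dimension count and the proof of the theorem

**Proposition 5.** *Let $\delta$ be Dynkin and let $x\in M^\delta_2$. If $Z_G(x)\subset P_\delta$, then $\delta$ is optimal for $x$.*

*Proof.* We may assume $\delta\in Y$. By Lemma 2(a), after conjugating $x$ by an element of $L_\delta$, some $\lambda\in Y$ is optimal for $x$. By Lemma 2(b), $\lambda$ is optimal for $x_\lambda$. Every weight of $x_\lambda$ is a weight of $x$, and so takes the value $2$ on $\delta$. Lemma 3, applied to $x_\lambda$, therefore gives a triple $(e,\lambda,f)$ with $e\in\tilde{\mathfrak g}^\delta_2$.

For integers $i,j$ put
$$d(i,j)=\dim(\tilde{\mathfrak g}^\lambda_i\cap\tilde{\mathfrak g}^\delta_j)=\dim(M^\lambda_i\cap M^\delta_j),\qquad z_j=\dim\big(\ker(\operatorname{ad}e)\cap\tilde{\mathfrak g}^\delta_j\big).$$
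The operator $\operatorname{ad}e$ has bidegree $(2,2)$, so (F4) gives
$$z_j=\sum_{i\ge0}\big(d(i,j)-d(i+2,j+2)\big).\tag{4}$$

Now work over $k$, with the group and the vector space
$$H=P_\lambda\cap U_{-\delta},\qquad E=M^\lambda_{\ge2}\cap M^\delta_{<2}.$$
The group $H$ contains the root subgroup of every root $\alpha$ with $\langle\alpha,\lambda\rangle\ge0>\langle\alpha,\delta\rangle$. Hence
$$\dim H\ge\sum_{i\ge0,\;j<0}d(i,j),\qquad \dim E=\sum_{i\ge0,\;j<0}d(i+2,j+2).$$

Since $x\in M^\lambda_{\ge2}\cap M^\delta_2$, (F1) shows that $u\mapsto ux-x$ is a morphism $H\to E$. It is injective, because
$$Z_G(x)\cap H\subset P_\delta\cap U_{-\delta}=1.$$
So $\dim H\le\dim E$, and (4) yields
$$\sum_{j<0}z_j\;\le\;\dim H-\dim E\;\le\;0.$$
In particular $z_{-2}=0$. By Lemma 4, $\delta=\lambda$. ∎

This argument never differentiates the orbit map over $k$. That is why inseparability in bad characteristic causes no difficulty.

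**Proof of the Theorem.** Let $x\in\mathcal N$.

*Surjectivity.* By Lemma 1 there is an optimal $\lambda$ for $x$. After conjugating, we may assume $\lambda\in Y$. By Lemma 2(b), $\lambda$ is optimal for $x_\lambda$. Hence $\lambda$ is Dynkin by Lemma 3, and $Z_G(x_\lambda)\subset P_\lambda$ by Lemma 1. Thus $x\in\sigma^\lambda$.

*Injectivity.* Suppose $x\in\sigma^\delta\cap\sigma^{\delta'}$. By Proposition 5, $\delta$ is optimal for $x_\delta$. By Lemma 2(b), it is optimal for $x$. The same holds for $\delta'$. By Lemma 1, $\delta'$ is a $P_\delta$-conjugate of $\delta$. So $\delta$ and $\delta'$ define the same filtration of $\mathfrak g$, and hence the same element of $D_G$. ∎

## 6. A complement

The proof shows that $\sigma^\delta$ is the set of vectors for which $\delta$ is optimal. So the *pieces* $G\sigma^\delta$ are the Hesselink strata of $\mathcal N$. The following property of the strata is known [H, CP] and is not needed for the theorem. It follows quickly from the same count.

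**Corollary.** *Every piece $G\sigma^\delta$ is locally closed and nonempty. Hence the pieces are indexed by the unipotent classes of $G_{\mathbb C}$.*

*Proof.* The sets $C_\mu=G\,M^\mu_{\ge2}$ are closed because $G/P_\mu$ is complete, and only finitely many distinct ones occur. So
$$G\sigma^\delta=C_\delta\setminus\bigcup_{\|\mu\|<\|\delta\|}C_\mu$$
is locally closed.

For nonemptiness, take $\delta\in Y$ and suppose $x\in M^\delta_2\setminus\sigma^\delta$. The proof of Proposition 5, up to and including (4), does not use the hypothesis on $Z_G(x)$. It gives $\lambda\in Y$ and a triple $(e,\lambda,f)$ such that $x$ lies in
$$X_\lambda=L_\delta\cdot(M^\delta_2\cap M^\lambda_{\ge2}).$$
Here $\lambda\ne\delta$, so $z_{-2}>0$ by Lemma 4.

The subspace $M^\delta_2\cap M^\lambda_{\ge2}$ is stable under $L_\delta\cap P_\lambda$. Hence the codimension of $X_\lambda$ in $M^\delta_2$ is at least
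$$\sum_{i<2}d(i,2)-\sum_{i<0}d(i,0)=\sum_{i\ge-1}\big(d(i,-2)-d(i+2,0)\big)=z_{-2}>0.$$
We used $d(i,j)=d(-i,-j)$, and the term with $i=-1$ vanishes by (F4). Only finitely many distinct sets $X_\lambda$ occur, so they do not cover $M^\delta_2$. Thus $\sigma^\delta\neq\emptyset$.

Finally, pieces attached to non-conjugate Dynkin cocharacters are disjoint by Lemma 1. By Dynkin–Kostant theory, the classes of Dynkin cocharacters correspond to the unipotent classes of $G_{\mathbb C}$. ∎

Beyond its main theorem, [X1] describes the type $B$ pieces explicitly by bilinear forms and draws conclusions about their smoothness and point counts. Those additional statements are neither used nor reproved here.
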